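\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\abs}[1]{\vert #1\vert}
\renewcommand{\Re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{An elementary proof of linear instability\\
for the nonlinear Dirac equation in 1D}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This note concerns the solitary waves $\phi_\omega(x)e^{-i\omega t}$
of the Soler model on the line,
\[
i\p_t\psi=-i\alpha\p_x\psi+m\beta\psi-f(\psi^*\beta\psi)\beta\psi,
\qquad \psi(x,t)\in\C^2,\quad m>0.
\]
Let $f(s)=as^k+O(s^{k+1})$ with $a>0$ and $k\ge3$. By a theorem of Comech,
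the linearization has real eigenvalues $\pm\lambda_\omega$, with
$0<\lambda_\omega=O(m-\omega)$, on the whole interval of frequencies adjacent
to $m$ on which the charge $Q(\omega)$ has no critical points.
We give a short self-contained proof, which uses neither the Schr\"odinger
limit nor perturbation theory nor continuation in $\omega$.
Green's identity shows that a $2\times2$ determinant changes sign, and the
intermediate value theorem supplies the eigenvalue.

The argument proves more: for any smooth $f$ and at any frequency
$\omega\in(0,m)$, the Vakhitov--Kolokolov instability condition
$Q'(\omega)>0$ implies that there is a positive eigenvalue.
\end{abstract}

\section{Introduction}

The Soler model \cite{Soler}, whose one-dimensional version is also called
the massive Gross--Neveu model, is the Dirac equation with a scalar
self-interaction. It has solitary waves $\phi_\omega(x)e^{-i\omega t}$ for a
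wide class of nonlinearities \cite{CV}; their stability is the subject of the
monograph \cite{BC-book}. For ground states of the nonlinear Schr\"odinger
equation, Vakhitov and Kolokolov \cite{VK} found that linear instability is
decided by the slope of the charge $Q(\omega)$. Their argument minimizes a
quadratic form, which in the Dirac case is unbounded in both directions.
This leads to the following question:

\begin{verse}
{\it Does the inequality $Q'(\omega)>0$ force the linearization
at a Dirac solitary wave to have a positive eigenvalue?}
\end{verse}

The zeros of $Q'$ are known to mark collisions of eigenvalues at the origin
\cite{Comech-VK,BCS}, but this does not say on which side of a zero the
instability lies. For power nonlinearities, Aldunate, Ricaud, Stockmeyer,
and Van Den Bosch \cite{ARSV} use the Vakhitov--Kolokolov criterion in the
opposite direction, to exclude positive eigenvalues in a range of frequencies.

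Instability for $f(s)=as^k+O(s^{k+1})$, $k\ge3$, is due to Comech
\cite{Comech}; Comech, Guan, and Gustafson \cite{CGG} carried the method over
to dimensions two and three. That proof has four stages. An unstable
eigenvalue of the limiting Schr\"odinger problem is found variationally.
A contraction argument compares the Dirac and Schr\"odinger profiles.
A second contraction argument transfers the eigenvalue to the rescaled Dirac
problem for $\omega$ near $m$. Finally, the eigenvalue is continued in
$\omega$, using its simplicity and the description of the generalized null
space in \cite{Comech-VK}. A similar scheme, with a topological continuation,
was recently applied to a driven and damped model in \cite{CN}.

Here we answer the question affirmatively in one dimension, and the theorem of
\cite{Comech} follows without any of these stages. We work at one fixed
frequency. For each $\lambda\ge0$ we construct two solutions of the eigenvalue
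equation which decay as $x\to+\infty$. If a certain $2\times2$ determinant of
their values at $x=0$ vanishes, then a combination of them extends by
reflection to an eigenfunction. Green's identity shows that this determinant
has the sign of $-Q'(\omega)$ for small $\lambda>0$, and that it is positive
at an explicit point $\lambda=\Lambda_\omega$. This yields the eigenvalue
together with the bound on its size.

The determinant is an Evans function, and the strategy of comparing its signs
at small and large $\lambda$ is classical. It goes back to Evans \cite{Evans}
and, for dispersive solitary waves, to Pego and Weinstein \cite{PW};
see also Jones \cite{Jones} and Bridges and Derks \cite{BD}.
For the Soler model, Jost solutions and Evans functions split by parity were
used by Berkolaiko and Comech \cite{BeC} to compute the spectrum numerically.
What we add is the determination of the two signs
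(Lemmas~\ref{lemma-small} and~\ref{lemma-large}). It requires only continuity
in $\lambda$, and the monotonicity of a Wronskian takes the place of the usual
asymptotic analysis as $\lambda\to\infty$.

The theorem is stated in Section~\ref{sect-results}.
In Section~\ref{sect-waves} we construct the solitary waves and compute their
charge. The unstable eigenvalue is found in Section~\ref{sect-instability}.
Only textbook facts about ordinary differential equations are used
without proof.

\section{Main result}
\label{sect-results}

Let $m>0$, and let $f\in C^\infty(\R)$ be real-valued with $f(0)=0$.
The equation under study is
\begin{equation}\label{nld}
i\p_t\psi=-i\alpha\p_x\psi+m\beta\psi-f(\psi^*\beta\psi)\beta\psi,
\qquad x\in\R,\quad\psi(x,t)\in\C^2,
\end{equation}
where $\alpha$, $\beta$ are anticommuting Hermitian matrices with
$\alpha^2=\beta^2=1$. All such pairs are unitarily equivalent, so, as in
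\cite{Comech}, we may take
\[
-i\alpha=J:=\begin{bmatrix}0&1\\-1&0\end{bmatrix},
\qquad
\beta=\begin{bmatrix}1&0\\0&-1\end{bmatrix}.
\]
Put
\[
g(s)=m-f(s),\qquad h(s)=\int_0^1g(ts)\,dt,
\qquad\text{so that}\quad (sh)'=g,\quad h(0)=m.
\]
Let $\Omega$ be the set of $\omega\in(0,m)$ for which the equation
$h(s)=\omega$ has a positive root and the smallest such root, $\Gamma_\omega$,
is simple:
\begin{equation}\label{def-gamma}
h>\omega\ \text{ on }[0,\Gamma_\omega),
\qquad h(\Gamma_\omega)=\omega,\qquad h'(\Gamma_\omega)<0.
\end{equation}
This is the existence condition used in \cite{Comech}; it is also necessary
(Remark~\ref{remark-omega}). By the implicit function theorem, $\Omega$ is
open and $\Gamma_\omega$ is smooth in $\omega$.
For $\omega\in\Omega$, Lemma~\ref{lemma-waves} provides a solitary wave
$\phi_\omega(x)e^{-i\omega t}$ with a real profile, and its charge
\[
Q(\omega)=\int_\R\abs{\phi_\omega(x)}^2\,dx
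\]
belongs to $C^1(\Omega)$. We write $A_\omega$ for the linearization of
\eqref{nld} at this wave; see \eqref{def-a}.

\begin{theorem}[Comech \cite{Comech}]\label{main-theorem}
Suppose that
\begin{equation}\label{f-k}
f(s)=as^k+O(s^{k+1}),\qquad a>0,\quad k\in\N,\quad k\ge3.
\end{equation}
Let $I\subset\Omega$ be the largest interval with $\sup I=m$ on which $Q'$
has no zeros. Then $I$ is nonempty, and for each $\omega\in I$ the operator
$A_\omega$ has eigenvalues $\pm\lambda_\omega$ with $\lambda_\omega>0$.
They satisfy $\lambda_\omega=O(m-\omega)$ as $\omega\to m$.
\end{theorem}

\begin{remark}
Assumption \eqref{f-k} enters only through Lemma~\ref{lemma-limit}.
The instability criterion itself, Proposition~\ref{prop-vk}, holds on all of
$\Omega$ and needs no condition on the sign of $f$ or $f'$.
\end{remark}

\begin{remark}
The perturbative proof also identifies the limit of
$\lambda_\omega/(m-\omega)$, and it extends to higher dimensions \cite{CGG}.
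Neither fact is part of Theorem~\ref{main-theorem}, and we do not recover them.
\end{remark}

\section{Nonlinear Dirac equation}
\label{sect-waves}

\subsection*{Solitary waves}

For a real profile $\phi=(v,u)^T$, set $X=v^2-u^2$. The function
$\phi e^{-i\omega t}$ solves \eqref{nld} when
$J\p_x\phi+g(X)\beta\phi=\omega\phi$, that is, when
\begin{equation}\label{stationary}
\p_xv=-(\omega+g(X))u,\qquad \p_xu=(\omega-g(X))v.
\end{equation}
The integration of this system is well known \cite{BeC,Comech}.
We go through it to obtain the behavior at infinity.

\begin{lemma}\label{lemma-waves}
For $\omega\in\Omega$, the solution $\phi=\phi_\omega$ of \eqref{stationary}
with $v(0)=\sqrt{\Gamma_\omega}$, $u(0)=0$ exists on $\R$ and is smooth in
$(x,\omega)$, with $v$ even, $u$ odd, and $\p_xu(0)>0$.
Both $\phi$ and $\p_\omega\phi$ decay exponentially, locally uniformly in
$\omega$. With $\epsilon=\sqrt{m^2-\omega^2}$ and some $b=b(\omega)>0$,
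\begin{equation}\label{tail}
\lim_{x\to+\infty}e^{\epsilon x}\phi
=b\begin{bmatrix}m+\omega\\ \epsilon\end{bmatrix},
\qquad
\lim_{x\to+\infty}e^{\epsilon x}\p_x\phi
=-\epsilon b\begin{bmatrix}m+\omega\\ \epsilon\end{bmatrix}.
\end{equation}
\end{lemma}

\begin{proof}
The system is invariant under $\phi(x)\mapsto\beta\phi(-x)$. This gives the
parity, so we consider $x\ge0$. By \eqref{stationary},
$\p_xX=-4\omega uv$ and $\p_x\abs{\phi}^2=-4g(X)uv$.
Thus $\omega\abs{\phi}^2-Xh(X)$ is constant, and its value at $x=0$ gives
\begin{equation}\label{first-integral}
\omega\abs{\phi}^2=Xh(X).
\end{equation}
Since $\p_xu(0)=-\Gamma_\omega^{3/2}h'(\Gamma_\omega)>0$, we have $0<u<v$ for
small $x>0$. As long as this holds, $X$ decreases within $(0,\Gamma_\omega)$,
and
\begin{equation}\label{quadrature}
\phi=\sqrt{\frac{X}{2\omega}}
\begin{bmatrix}\sqrt{h(X)+\omega}\\ \sqrt{h(X)-\omega}\end{bmatrix},
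\qquad
\p_x\log X=-p(X,\omega),
\qquad
p(s,\omega):=2\sqrt{h(s)^2-\omega^2}.
\end{equation}
As $p$ is bounded, $X$ cannot reach zero at a finite $x$. By the formula for
$\phi$, the solution therefore exists and satisfies $0<u<v$ for all $x>0$.
It is smooth in $(x,\omega)$ because the equation and the initial data are.

Let $x\ge1$, and let $\omega$ vary in a small neighborhood of a given point of
$\Omega$. Then $X$ stays in a fixed segment $[0,s_1]$ on which $p$ is smooth
and bounded away from zero, so $X$ decays exponentially, uniformly in $\omega$.
Hence $p(X,\omega)-2\epsilon=O(X)$ is integrable, and $e^{2\epsilon x}X$ has a
positive limit. Now \eqref{quadrature} gives the first limit in \eqref{tail},
and \eqref{stationary} gives the second.
Finally, $w=\p_\omega\log X$ satisfies $\p_xw=-X(\p_sp)w-\p_\omega p$.
Since $X$ is integrable, Gronwall's inequality gives $w=O(x)$, and then
$\p_\omega\phi=O(x\sqrt X)$ by \eqref{quadrature}.
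\end{proof}

In particular, $Q\in C^1(\Omega)$, with
\begin{equation}\label{q-prime}
Q'(\omega)=4\int_0^\infty\phi\cdot\p_\omega\phi\,dx.
\end{equation}

\begin{remark}\label{remark-omega}
Our definition of $\Omega$ does not shorten the interval $I$.
Indeed, let $\phi\ne0$ be any real $H^1$ solution of \eqref{stationary} with
$0\le\omega<m$. If $\omega=0$, then $X\equiv0$ and the system is linear with
constant coefficients, which is incompatible with $0\ne\phi\in L^2(\R)$.
If $\omega>0$, then \eqref{first-integral} holds by decay, so $X$ has no zeros
and is positive. Moreover, $h(X)=\omega$ exactly at the zeros of $u$.
A maximum point of $X$ is such a zero. There is no other, since $\phi$ is
symmetric about each of them and is not periodic. As $\phi$ is not constant,
$h'(\max X)\ne0$. Thus $\omega\in\Omega$, and $\phi$ is a translate of
$\pm\phi_\omega$.
\end{remark}

\subsection*{Solitary waves in the nonrelativistic limit}

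The upper bound for the unstable eigenvalue will be
\begin{equation}\label{def-lambda}
\Lambda_\omega=\max_{x\in\R}\,\abs{f'(X)}\,\abs{\phi_\omega}^2.
\end{equation}
It is positive, since otherwise $f=0$ and $h=m$ on $[0,\Gamma_\omega]$.

\begin{lemma}\label{lemma-limit}
Assume \eqref{f-k}. Then all $\omega<m$ sufficiently close to $m$ belong to
$\Omega$ and satisfy $Q'(\omega)>0$. Moreover, $\Lambda_\omega=O(m-\omega)$ as
$\omega\to m$.
\end{lemma}

\begin{proof}
The smooth function $h(s)=m-\frac{a}{k+1}s^k+O(s^{k+1})$ has $h'(s)<0$ for
small $s>0$. So \eqref{def-gamma} holds for $\omega$ near $m$, with
$\Gamma_\omega^k=O(m-\omega)$. By \eqref{first-integral},
$\abs{f'(X)}\abs{\phi}^2=O(X^k)$, whence $\Lambda_\omega=O(m-\omega)$.

By \eqref{first-integral} and \eqref{quadrature},
\[
Q(\omega)=\frac1\omega\int_0^{\Gamma_\omega}
\frac{h(s)\,ds}{\sqrt{h(s)^2-\omega^2}}.
\]
Write $m^2-h(s)^2=\sigma^k$, where
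$\sigma=s\big(\frac{2am}{k+1}+O(s)\big)^{1/k}$ is a smooth coordinate near
$s=0$. Then $h(s)\,ds=q(\sigma)\,d\sigma$ with $q$ smooth and $q(0)>0$.
Setting $\delta=(m^2-\omega^2)^{1/k}$ and $\sigma=\delta t$, we obtain
\[
Q=\delta^{1-k/2}B(\delta),
\qquad
B(\delta)=\frac{1}{\sqrt{m^2-\delta^k}}
\int_0^1\frac{q(\delta t)\,dt}{\sqrt{1-t^k}}.
\]
Here $B$ is smooth near $\delta=0$ and $B(0)>0$. Since $k>2$, we have
$dQ/d\delta<0$ for small $\delta>0$. As $d\delta/d\omega<0$, this means that
$Q'(\omega)>0$.
\end{proof}

\section{Linear instability of solitary waves}
\label{sect-instability}

Throughout this section, $\omega\in\Omega$ is fixed and $\phi=\phi_\omega$.

\subsection*{Linearization at a solitary wave}

Substitute $\psi=(\phi+R+iS)e^{-i\omega t}$, with $R$ and $S$ taking values in
$\R^2$, into \eqref{nld}. To first order, $\p_t(R,S)^T=A_\omega(R,S)^T$, where
\begin{equation}\label{def-a}
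A_\omega=\begin{bmatrix}0&L_-\\-L_+&0\end{bmatrix},
\qquad
L_-=J\p_x+g(X)\beta-\omega,
\qquad
L_+=L_--V,
\end{equation}
and $V=2f'(X)(\beta\phi)(\beta\phi)^T$. The operator $A_\omega$ acts in
$L^2(\R,\C^4)$ with domain $H^1(\R,\C^4)$. We look for real solutions of the
eigenvalue equation
\begin{equation}\label{eigen}
L_-S=\lambda R,\qquad L_+R=-\lambda S,\qquad\lambda\ge0.
\end{equation}
Equation \eqref{stationary} and its derivatives in $x$ and $\omega$ read
\begin{equation}\label{kernel}
L_-\phi=0,\qquad L_+\p_x\phi=0,\qquad L_+\p_\omega\phi=\phi.
\end{equation}
Each of $L_\pm$ is $J\p_x$ plus a symmetric matrix, so for $\R^2$-valued
functions $Y$, $Z$ there is Green's identity
\begin{equation}\label{green}
\p_xW(Y,Z)=Y\cdot L_\pm Z-Z\cdot L_\pm Y,
\qquad W(Y,Z):=Y_1Z_2-Y_2Z_1.
\end{equation}

We need the Jost solutions of \eqref{eigen}. Put
\[
z=\omega+i\lambda,\qquad
\kappa=\sqrt{m^2-z^2},\qquad
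\xi=\begin{bmatrix}m+z\\ \kappa\end{bmatrix},
\]
with the principal branch of the root. Since
$\Re(\kappa^2)=\epsilon^2+\lambda^2$, the number $\kappa$ is continuous in
$\lambda$, and $\Re\kappa\ge\epsilon$.

\begin{lemma}\label{lemma-jost}
For $\lambda\ge0$ and $c\in\C$, there is a unique real solution $(R^c,S^c)$ of
\eqref{eigen} on $[0,\infty)$ such that
\[
e^{\kappa x}(R^c+iS^c)\to c\,\xi\qquad\text{as }x\to+\infty.
\]
It is $\R$-linear in $c$, continuous in $(x,\lambda)$, and
$O(e^{-\epsilon x})$ locally uniformly in $\lambda$.
\end{lemma}

\begin{proof}
In terms of $\rho=R+iS$, the system \eqref{eigen} is
$(L_--i\lambda)\rho=V\Re\rho$, or
\[
\p_x\rho=M\rho+N(x)\rho,
\qquad M=J(m\beta-z),
\qquad N(x)\rho=-J\big(f(X)\beta\rho+V\Re\rho\big).
\]
The norm of the $\R$-linear map $N(x)$ is integrable in $x$.
One has $M\xi=-\kappa\xi$ and $M^2=\kappa^2$, so the matrix
\[
e^{t(M+\kappa)}=\tfrac12(1-M/\kappa)+\tfrac12e^{2\kappa t}(1+M/\kappa)
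\]
fixes $\xi$ and is bounded for $t\le0$ by a constant $K$, locally uniformly in
$\lambda$. By variation of constants, $\rho$ is a solution with the required
limit if and only if $y=e^{\kappa x}\rho$ is a bounded continuous solution of
\[
y(x)=c\,\xi-\int_x^\infty e^{(x-t)(M+\kappa)}\,
e^{\kappa t}N(t)\big(e^{-\kappa t}y(t)\big)\,dt.
\]
In the supremum norm, the $n$th power of this Volterra operator is bounded by
$(K\Vert N\Vert_{L^1})^n/n!$. So the solution is unique and is given by the
Neumann series, which converges uniformly in $x$ and locally uniformly in
$\lambda$. Its terms are $\R$-linear in $c$ and continuous in $(x,\lambda)$.
\end{proof}

\subsection*{Unstable eigenvalue of $A_\omega$ for $Q'(\omega)>0$}

\begin{proposition}\label{prop-vk}
If $\omega\in\Omega$ and $Q'(\omega)>0$, then $A_\omega$ has eigenvalues
$\pm\lambda_\omega$ with $0<\lambda_\omega<\Lambda_\omega$.
\end{proposition}

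\begin{proof}
Take the Jost solutions with $c=1$ and $c=i$, and form the determinant of
their second components:
\[
E(x,\lambda)=R^1_2S^i_2-R^i_2S^1_2.
\]
It is real and continuous, and it vanishes if and only if
$R^c_2(x)=S^c_2(x)=0$ for some $c\ne0$.

\begin{lemma}\label{lemma-small}
$E(0,\lambda)<0$ for small $\lambda>0$.
\end{lemma}

\begin{proof}
Consider the solution
\[
(R,S)=R^1_2(0)\,(R^i,S^i)-R^i_2(0)\,(R^1,S^1),
\]
for which $R_2(0)=0$ and $S_2(0)=E(0,\lambda)$.
By \eqref{eigen}, \eqref{kernel}, and \eqref{green},
\[
\p_xW(\phi,S)=\lambda\,\phi\cdot R,
\qquad
\p_xW(\p_\omega\phi,R)=-\lambda\,\p_\omega\phi\cdot S-\phi\cdot R.
\]
Add $\lambda$ times the second identity to the first and integrate over
$(0,\infty)$. Since $u(0)=\p_\omega u(0)=R_2(0)=0$, the result is
\begin{equation}\label{key}
v(0)\,E(0,\lambda)=\lambda^2\int_0^\infty\p_\omega\phi\cdot S\,dx.
\end{equation}
At $\lambda=0$, relations \eqref{kernel} and \eqref{tail} identify the Jost
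solutions:
\[
(R^1,S^1)=\Big(-\frac{\p_x\phi}{\epsilon b},\,0\Big),
\qquad
(R^i,S^i)=\Big(0,\,\frac{\phi}{b}\Big),
\qquad\text{hence}\quad
S=-\frac{\p_xu(0)}{\epsilon b^2}\,\phi.
\]
By dominated convergence in \eqref{key}, and by \eqref{q-prime},
\[
\lim_{\lambda\to0+}\frac{E(0,\lambda)}{\lambda^2}
=-\frac{\p_xu(0)}{4\epsilon b^2v(0)}\,Q'(\omega)<0.
\qedhere
\]
\end{proof}

\begin{lemma}\label{lemma-large}
$E(0,\Lambda_\omega)>0$.
\end{lemma}

\begin{proof}
Let $\lambda=\Lambda_\omega$ and $(R,S)=(R^c,S^c)$, with any $c\ne0$.
By \eqref{green} for $L_-$,
\[
\p_xW(R,S)=\lambda\big(\abs{R}^2+\abs{S}^2\big)-S\cdot VR
\ge\big(\Lambda_\omega-\abs{f'(X)}\abs{\phi}^2\big)
\big(\abs{R}^2+\abs{S}^2\big).
\]
The right-hand side is nonnegative by \eqref{def-lambda}, and it is positive
for large $x$. Since $W(R,S)=R_1S_2-R_2S_1$ tends to zero at infinity, it is
negative for all $x\ge0$. So $R_2$ and $S_2$ never vanish together, which
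means that $E(x,\lambda)\ne0$ for all $x\ge0$. On the other hand, as
$x\to+\infty$,
\[
e^{2x\Re\kappa}E(x,\lambda)
=\operatorname{Im}\Big(\overline{e^{\kappa x}(R^1_2+iS^1_2)}\;
e^{\kappa x}(R^i_2+iS^i_2)\Big)
\to\operatorname{Im}(\bar\kappa\,i\kappa)=\abs{\kappa}^2>0.
\]
Therefore $E(x,\lambda)>0$ for all $x\ge0$.
\end{proof}

By the intermediate value theorem, $E(0,\lambda_\omega)=0$ for some
$\lambda_\omega\in(0,\Lambda_\omega)$. For this value of $\lambda$, the system
\eqref{eigen} has a nonzero exponentially decaying solution on $[0,\infty)$
with $R_2(0)=S_2(0)=0$. Extend it by $R(-x)=\beta R(x)$, $S(-x)=\beta S(x)$.
The extension is continuous at $x=0$. It solves \eqref{eigen} on $\R$, because
$\phi(-x)=\beta\phi(x)$ and so $L_\pm$ commute with this reflection.
Thus $(R,S)\in H^1$ is an eigenfunction of $A_\omega$ with eigenvalue
$\lambda_\omega$, and $(R,-S)$ is one with eigenvalue $-\lambda_\omega$.
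\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-theorem}]
By Lemma~\ref{lemma-limit}, $I$ is nonempty and $Q'>0$ near $m$.
Being continuous and without zeros on $I$, the function $Q'$ is positive on
all of $I$. Proposition~\ref{prop-vk} gives eigenvalues $\pm\lambda_\omega$
for every $\omega\in I$, and $0<\lambda_\omega<\Lambda_\omega=O(m-\omega)$ by
Lemma~\ref{lemma-limit}.
\end{proof}

\end{document}
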